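\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,bbm,enumitem}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\st}{\;:\;}
\newcommand{\sets}{\mathcal{P}}
\newcommand{\one}[1]{\mathbbm{1}_{#1}}
\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Sep}{\mathsf{Sep}}

\begin{document}

\title{Optimizing over Ideal Clutters and Decomposing Marginals Without a Separation Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimizing over Ideal Clutters Without a Separation Oracle}
\institute{}
\maketitle

\begin{abstract}
Let $(E,\sets)$ be a set system on $n$ elements with the \emph{weak max-flow/min-cut property}, i.e., whose minimal members form an \emph{ideal clutter}. Suppose we can only ask whether a given set contains a member of $\sets$. In this model, identifying the system and testing the property both require exponentially many queries.

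We show that optimization is nevertheless possible in deterministic time $2^{O(\sqrt{n\log n})}$ and polynomial space. Within this bound we compute shortest members, minimum cuts, maximum flows, and decompositions of probability marginals under affine requirements, for every such system. General algorithms for the last three problems previously assumed an oracle for the first.

The result is a special case of an algorithm for covering systems with arbitrary requirements. Its running time is governed by the largest number $\kappa$ of elements that a tight constraint shares with the support of an extreme point. For unit requirements, subexponential time is achievable if and only if $\kappa=o(n)$. Finally, we show that polynomially many queries suffice for every class of ideal clutters with descriptions of polynomial length.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $E$ be a set of $n$ elements, let $\sets\subseteq 2^E$ be a nonempty collection of nonempty sets, called \emph{members}, and let $\pi:\sets\to[0,1]$ be a \emph{requirement function}. Writing $y(P):=\sum_{e\in P}y_e$, we study the polyhedron $Y^+$ of all $y\in\mathbb{R}^E_+$ with
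\begin{align}
y(P)\geq \pi_P\qquad\forall\,P\in\sets. \tag{$\star$}\label{eq:star}
\end{align}
In the \emph{maximum violation problem}, we are given $\rho\in\mathbb{Q}^E_+$ and must either confirm $\rho\in Y^+$ or find a member maximizing $\pi_P-\rho(P)$. For $\pi\equiv1$, this amounts to finding a shortest member under nonnegative lengths.

The system $(E,\sets)$ has the \emph{weak max-flow/min-cut (MFMC) property} if $Y^+$ is integral for $\pi\equiv 1$. In this case its inclusionwise minimal members are said to form an \emph{ideal clutter}~\cite{lehman79,seymour77,cornuejols}.

We access the system only through an oracle for the monotone function
$$f(X):=\max\big(\{0\}\cup\{\pi_P\st P\in\sets,\ P\subseteq X\}\big).$$
For $\pi\equiv1$, this is the \emph{membership oracle}, also called \emph{filter oracle}. It returns a single bit, which tells us whether $X$ contains a member. Exhaustive search solves the maximum violation problem with $2^n$ queries, and for arbitrary systems exponentially many are needed. We ask whether integrality of $Y^+$ alone, without any further knowledge of the system, leads to a faster algorithm.

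\subsection{Motivation}

Systems with the weak MFMC property include $s$-$t$-paths, arborescences, $T$-joins, dijoins, the corresponding families of cuts, and the odd circuits of weakly bipartite graphs~\cite{cornuejols}. In each case the membership test is elementary, while shortest members are found by an algorithm that exploits the particular structure. The ellipsoid method does not give a common algorithm, because separating over $Y^+$ is the shortest member problem itself.

On the packing side, integrality does suffice. Set packing polytopes are integral exactly when they arise from the cliques of a perfect graph. This graph is revealed by asking which pairs of elements lie in a common member, and Gr\"otschel, Lov\'asz, and Schrijver~\cite{gls} showed how to optimize over it. Ideal clutters have no comparable representation. Their number is doubly exponential in $n$, as the cuboids in~\cite{cuboids,filter} show, so a subexponential algorithm must find an optimal solution without identifying the system.

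The same obstacle appears in the decomposition of probability marginals, introduced by Dahan, Amin, and Jaillet~\cite{dahan} to compute equilibria of security games. A \emph{feasible decomposition} of $\rho\in[0,1]^E$ is the distribution of a random set $S\subseteq E$ that contains each $e$ with probability $\rho_e$ and meets each member $P$ with probability at least $\pi_P$. Matuschke~\cite{mfmc} proved that \eqref{eq:star} guarantees such a decomposition for all \emph{affine} requirements $\pi_P=1-\mu(P)$, $\mu\in[0,1]^E$, exactly when the system has the weak MFMC property. His algorithm for this case needs a separation oracle for $Y^+$. His framework for non-affine requirements~\cite{beyond} likewise has the maximum violation problem as one of its two subroutines.

\subsection{Previous Results}

Polynomial algorithms are known for special systems whose oracles reveal additional structure. For Hoffman's abstract networks~\cite{hoffman}, McCormick~\cite{mccormick} computes maximum flows and Matuschke~\cite{mfmc} computes shortest members, both from an oracle that returns a member together with its internal order. For lattice polyhedra~\cite{hoffmanschwartz} with monotone requirements, an oracle for maxima of sublattices suffices~\cite{frank,beyond}. For supermodular $\pi$ on $2^E$, the maximum violation problem is submodular function minimization.

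For general ideal clutters, work on the membership oracle has focused on recognition. Seymour~\cite{seymour90} deduced from a theorem of Lehman~\cite{lehman90} that non-idealness can be certified by polynomially many queries. Abdi, Cornu\'ejols, Guenin, and Tun\c{c}el~\cite{filter} proved that deciding idealness takes $\Omega(2^{n/2})$ queries. We are not aware of any earlier bound of the form $2^{o(n)}$ for optimization in this model, even on the number of queries.

The closest general algorithms use explicit descriptions. Bienstock and Zuckerberg~\cite{bz} constructed relaxations of set covering problems that satisfy all valid inequalities of bounded \emph{pitch}. Fiorini, Huynh, and Weltge~\cite{fhw} extended this to sets given by monotone formulas. Their result yields a polynomial algorithm for an ideal clutter that is given by such a formula. These methods produce extended formulations, which cannot have polynomial size even for $T$-joins~\cite{rothvoss}.

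\subsection{Contribution and Structure of this Paper}

In Section~\ref{sec:algorithm} we give an algorithm for the maximum violation problem on \emph{$\kappa$-sparse} systems. In these systems, a member that is tight at an extreme point contains at most $\kappa$ elements of its support. For requirements with a common denominator of polynomial encoding size, the running time is
$$2^{O\left(\sqrt{n(\kappa+\log n)}\right)},$$
up to a polynomial factor in the size of $\rho$.

The algorithm splits the problem according to the size of the optimal set. A small optimal set survives the deletion of a constant fraction of the ground set, for one of few choices of that fraction. Large sets are handled together by the ellipsoid method, which then only needs to separate points of large coordinate sum. At such a point, sparsity allows us to fix many coordinates to $1$ without affecting the answer, again for one of few choices. Both cases thus lead to much smaller instances. We obtain the following results.

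\paragraph{Max-Flow/Min-Cut Systems.}
Every system with the weak MFMC property is $1$-sparse. In Section~\ref{sec:mfmc} we conclude that shortest members, minimum cuts, maximum flows, and feasible decompositions for affine requirements can be computed in time $2^{O(\sqrt{n\log n})}$ from a membership oracle. Together with~\cite{filter}, this shows that optimizing over ideal clutters is provably easier than recognizing them. On an arbitrary system, the algorithm either returns a correct solution or correctly reports that the property fails.

\paragraph{Systems with Short Descriptions.}
We do not settle whether polynomial time is possible. In Section~\ref{sec:queries} we show, however, that $O(n\log(2|\mathcal{C}|))$ queries find a shortest member in any known class $\mathcal{C}$ of systems with the weak MFMC property, if computation is not charged. Hence no family with descriptions of polynomial length can give a superpolynomial query lower bound.

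\paragraph{The Threshold for Subexponential Time.}
In Section~\ref{sec:threshold} we observe that the range of $\kappa$ is best possible. For unit requirements, the $\kappa$-sparse systems admit a subexponential algorithm if and only if $\kappa=o(n)$.

\subsection{Notation and Preliminaries}

We write $\one{X}$ for the incidence vector of $X\subseteq E$, and $E_y:=\{e\in E\st y_e>0\}$. The encoding size of a rational vector $c$ is denoted by $\langle c\rangle$. We assume that all requirements are integer multiples of $1/D$ for a known $D\in\mathbb{N}$, and set
$$N:=n+\lceil\log_2 D\rceil+1,\qquad G:=\{0,1\}^E\times\{0,\tfrac1D,\dots,1\}.$$

The \emph{separation problem} for a nonempty polyhedron $K$ and a point $z$ is to confirm $z\in K$ or to find a vector $a$ with $a^\top z>a^\top z'$ for all $z'\in K$.

\begin{theorem}[{\cite[Theorem 6.4.9]{gls}}]\label{thm:gls}
Let $K\subseteq\mathbb{R}^d$ be a polyhedron that can be described by inequalities of encoding size at most $\varphi$ each, where $d$ and $\varphi$ are known. Then separation and linear optimization over $K$ can each be solved with an oracle for the other, in time polynomial in $d$, $\varphi$, and the size of the input vector.
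\end{theorem}

As usual, the size of the oracle's answers must be polynomial in $d$, $\varphi$, and the size of the query. We will nest many applications of Theorem~\ref{thm:gls}. The next lemma keeps the encoding sizes from growing from one level to the next.

\begin{lemma}\label{lem:round}
Given $c\in\mathbb{Q}^E\times\mathbb{Q}$, one can compute in time $\poly(N,\langle c\rangle)$ a vector $\bar c$ of size $\poly(N)$ that takes pairwise distinct values on $G$, and such that $c^\top z>c^\top z'$ implies $\bar c^\top z>\bar c^\top z'$ for all $z,z'\in G$.
\end{lemma}
\begin{proof}
Rescale the last coordinate so that $G$ becomes $\{0,1\}^n\times\{0,\dots,D\}$. For $c\in\mathbb{Q}^d$ and $M\in\mathbb{N}$, the polynomial algorithm of Frank and Tardos~\cite{franktardos} finds $w\in\mathbb{Z}^d$ with $\|w\|_\infty\leq 2^{4d^3}M^{d(d+2)}$ such that $c^\top b$ and $w^\top b$ have the same sign for all $b\in\mathbb{Z}^d$ with $\|b\|_1<M$. Apply it with $d=n+1$ and $M=n+D+1$, and set
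$$\bar c:=2^n(D+1)\,w+(1,2,4,\dots,2^n).$$
The second summand takes distinct values in $[0,2^n(D+1))$ on the grid. It therefore breaks all ties and preserves all strict comparisons. \qed
\end{proof}

\section{Optimization Algorithm}
\label{sec:algorithm}

Section~\ref{sec:sparse} defines sparse systems and derives the one property of them that we need. Section~\ref{sec:description} states the algorithm and the main theorem. Examples follow in Section~\ref{sec:examples}, and the proof in Section~\ref{sec:analysis}.

\subsection{Sparse Systems and the Polytope $H$}
\label{sec:sparse}

Adding a variable for the amount by which \eqref{eq:star} is violated gives the polyhedron
$$L:=\{(y,t)\in\mathbb{R}^E_+\times\mathbb{R}_+\st y(P)+t\geq\pi_P\ \ \forall\,P\in\sets\}.$$
Let $\kappa\in\{1,\dots,n\}$. We call $(E,\sets,\pi)$ \emph{$\kappa$-sparse} if $|P\cap E_y|\leq\kappa$ for every extreme point $(y,t)$ of $L$ and every $P\in\sets$ with $y(P)+t=\pi_P$.

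Our algorithm optimizes over the polytope
$$H:=\operatorname{conv}\{(\one{X},0),\,(\one{X},f(X))\st X\subseteq E\},$$
whose extreme points lie in $G$. For $x\in[0,1]^E$, let $\hat f(x)$ be the largest expected value of $f(X)$ over all random sets $X$ with marginals $x$. Then
$$H=\{(x,s)\st x\in[0,1]^E,\ 0\leq s\leq\hat f(x)\}.$$
The function $\hat f$ is nondecreasing, because $f$ is monotone and marginals can be increased by adding elements to the random set.

For $Z\subseteq E$, let $x^Z$ arise from $x$ by setting all coordinates in $Z$ to $1$. The following lemma says that this leaves $\hat f$ unchanged as long as $Z$ avoids a certain set of small weight.

\begin{lemma}\label{lem:support}
Let $(E,\sets,\pi)$ be $\kappa$-sparse and $x\in[0,1]^E$. There is a set $T\subseteq E$ with $x(T)\leq\kappa$ such that $\hat f(x^Z)=\hat f(x)$ for all $Z\subseteq E\setminus T$.
\end{lemma}
\begin{proof}
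Let $(y,t)$ be an extreme point of $L$ minimizing $x^\top y+t$. Let $\lambda$ be an optimal solution of the dual linear program
$$\textstyle\max\big\{\sum_{P}\pi_P\lambda_P\st \lambda\in\mathbb{R}_+^{\sets},\ \sum_P\lambda_P\leq1,\ \sum_P\lambda_P\one{P}\leq x\big\}.$$
Set $T:=E_y$. By complementary slackness, $x_e=\sum_{P:e\in P}\lambda_P$ for all $e\in T$, and $y(P)+t=\pi_P$ whenever $\lambda_P>0$. Hence
$$\textstyle x(T)=\sum_P\lambda_P\,|P\cap T|\leq\kappa.$$

Consider the random set that equals $P$ with probability $\lambda_P$ and is empty otherwise. Its marginals are at most $x$, so $\hat f(x)\geq\sum_P\pi_P\lambda_P=x^\top y+t$. On the other hand, $(y,t)\in L$ implies $f(X)\leq y(X)+t$ for all $X\subseteq E$. Taking expectations, we obtain for $Z\subseteq E\setminus T$ that
$$\hat f(x^Z)\leq (x^Z)^\top y+t=x^\top y+t\leq\hat f(x).$$
The reverse inequality holds by monotonicity. \qed
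\end{proof}

\subsection{The Algorithm}
\label{sec:description}

A subproblem is given by disjoint sets $I,F\subseteq E$ of \emph{included} and \emph{free} elements. It asks to optimize over the face
$$H(I,F):=\{(x,s)\in H\st x_e=1\ \ \forall\,e\in I,\ \ x_e=0\ \ \forall\,e\notin I\cup F\}.$$
For an integer $k\leq|F|$, we also use the nonempty polytope
$$H_k(I,F):=\{(x,s)\in H(I,F)\st x(F)\geq k\}.$$
We know neither the optimal set nor the set $T$ of Lemma~\ref{lem:support}, so we enumerate candidates from the following two families. The second is built by Madow's systematic sampling~\cite{madow}.

\begin{lemma}\label{lem:families}
Let $m:=|F|$ and let $k\leq m/4$ be a positive multiple of $2\kappa$. The following families of subsets of $F$ exist and can be listed with polynomial time per set and in polynomial space.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item A family $\mathcal{F}$ of at most $4^k$ sets of size at most $3m/4$, such that every subset of $F$ of size at most $k$ is contained in one of them.
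\item For any given rational $x\in[0,1]^E$ with $x(F)\geq k$, a family $\mathcal{Z}(x)$ of at most $m4^\kappa$ sets of size $k/2$, such that every $T\subseteq E$ with $x(T)\leq\kappa$ is disjoint from one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split $F$ into $2k$ blocks of size at most $\lceil m/(2k)\rceil$ and take all unions of $k$ blocks. Each union has size at most $m/2+k\leq 3m/4$. A set of size at most $k$ meets at most $k$ blocks.

(b) Assign to the elements $e\in F$ consecutive intervals $J_e=[\alpha_e,\alpha_e+x_e)$, starting at $0$. For $\theta\in[0,1)$, let $S_\theta$ consist of those $e\in F$ for which $J_e$ contains one of $\theta,\theta+1,\dots,\theta+k-1$. The intervals cover $[0,k)$ and have length at most $1$, so $|S_\theta|=k$. Every set $S_\theta$ is attained when $\theta$ is the fractional part of some $\alpha_e$, so there are at most $m$ of them. Split each into $2\kappa$ blocks of equal size, and let $\mathcal{Z}(x)$ consist of all unions of $\kappa$ blocks of the same $S_\theta$.

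For uniformly random $\theta$ we have $\prob{e\in S_\theta}\leq x_e$. If $x(T)\leq\kappa$, there is thus a $\theta$ with $|S_\theta\cap T|\leq\kappa$. Then $T$ misses at least $\kappa$ blocks of $S_\theta$. \qed
\end{proof}

The algorithm consists of two procedures that call each other. They use the parameter
$$h:=2\kappa+\lceil\gamma\log_2N\rceil,$$
where $\gamma$ is the absolute constant from Lemma~\ref{lem:calls} below. Procedure $\Opt$ optimizes over $H(I,F)$, and $\Sep$ separates over $H_k(I,F)$.

\medskip
\begin{algorithm}[H]
\caption{$\Opt(I,F,c)$}
Compute $\bar c$ by Lemma~\ref{lem:round} and let $m:=|F|$.\\
\If{$m\leq64h$}{
\Return the point maximizing $\bar c$ among all $(\one{X},0)$ and $(\one{X},f(X))$ with $I\subseteq X\subseteq I\cup F$.
}
Let $k$ be the smallest multiple of $2\kappa$ with $k\geq\sqrt{mh}$.\\
Compute $\Opt(I,F',\bar c)$ for each $F'\in\mathcal{F}$.\label{line:small}\\
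Maximize $\bar c$ over $H_k(I,F)$ by Theorem~\ref{thm:gls}, with oracle $\Sep(I,F,k,\cdot)$.\label{line:large}\\
\Return the point maximizing $\bar c$ among those found in lines~\ref{line:small} and~\ref{line:large}.
\end{algorithm}

\medskip
\begin{algorithm}[H]
\caption{$\Sep(I,F,k,(x,s))$}
\If{one of $\one{I}\leq x\leq\one{I\cup F}$, $\ x(F)\geq k$, $\ s\geq0$ is violated}{
\Return the normal vector of a violated inequality.
}
\For{$Z\in\mathcal{Z}(x)$}{
Solve the separation problem for $H(I\cup Z,F\setminus Z)$ and $(x^Z,s)$ by Theorem~\ref{thm:gls}, with oracle $\Opt(I\cup Z,F\setminus Z,\cdot)$.\\
\If{a separating vector $a$ is found}{
Set $a_e:=0$ for all $e\in Z$ and \Return $a$.
}
}
\Return ``$(x,s)\in H_k(I,F)$''.
\end{algorithm}
\medskip

\begin{theorem}\label{thm:main}
Let $(E,\sets,\pi)$ be $\kappa$-sparse. Given $\kappa$, $D$, and an oracle for $f$, the call $\Opt(\emptyset,E,c)$ returns an extreme point of $H$ maximizing $c$. It runs deterministically in polynomial space and in time
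$$2^{O\left(\sqrt{n(\kappa+\log N)}\right)}\cdot\poly(N,\langle c\rangle).$$
The maximum violation problem can be solved within the same bounds, with $\langle\rho\rangle$ in place of $\langle c\rangle$.
\end{theorem}

\subsection{Basic Examples: Bounded Denominators and Bounded Pitch}
\label{sec:examples}

An inequality $y^\top x\geq1$ with $y\geq0$ has \emph{pitch at most $\kappa$} if any $\kappa$ of its positive coefficients sum to at least $1$~\cite{bz}.

\begin{lemma}\label{lem:examples}
The system $(E,\sets,\pi)$ is $\kappa$-sparse in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The polyhedron $\kappa L$ is integral.
\item $\pi\equiv1$, and $y^\top x\geq1$ has pitch at most $\kappa$ for each extreme point $y$ of $Y^+$.
\item $\pi\equiv 1$, and the polyhedron $\kappa Y^+$ is integral.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At an extreme point, each positive $y_e$ is at least $1/\kappa$, and a tight member has $y(P)\leq1$.

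(b) Let $(y,t)$ be an extreme point of $L$. If $t\geq1$, then $(y,t)$ dominates $(0,1)\in L$, and so $y=0$. The case $0<t<1$ is impossible, as $(y,t)$ would be a proper convex combination of the points $(0,1)$ and $(y/(1-t),0)$ of $L$. If $t=0$, then $y$ is an extreme point of $Y^+$, and $|P\cap E_y|>\kappa$ implies $y(P)>1$.

(c) This is a special case of (b). \qed
\end{proof}

The inequalities in (b) are the nontrivial facets of $\operatorname{conv}\{\one{P}\st P\in\sets\}+\mathbb{R}^E_+$. So Theorem~\ref{thm:main} optimizes in subexponential time over every upward closed subset of $\{0,1\}^n$ whose covering facets have pitch $o(n)$.

Case (a) covers two families with non-constant requirements; see~\cite{beyond} for their definitions. The first consists of abstract networks with $\pi_{P\times_eQ}+\pi_{Q\times_eP}\geq\pi_P+\pi_Q$. The second consists of submodular, consecutive lattices with supermodular $\pi$, which need not be monotone. Both families are closed under adding a new element to all members, placed first in the case of abstract networks. Taking $t$ as the variable of this element, the theorems of Hoffman~\cite{hoffman} and of Hoffman and Schwartz~\cite{hoffmanschwartz} show that $DL$ is integral. These systems are therefore $\min\{D,n\}$-sparse.

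\subsection{Analysis (Proof of Theorem~\ref{thm:main})}
\label{sec:analysis}

Consider a call of $\Opt$ with $m>64h$, and let $q:=\sqrt{mh}$. Then $8h<q<m/8$. As $2\kappa\leq h$, we have
\begin{equation}\label{eq:k}
q\leq k\leq q+h\leq \tfrac98q<\tfrac m4.
\end{equation}
Hence Lemma~\ref{lem:families} applies, and all recursive calls have fewer free elements. We first prove correctness, then bound the work in a single call, and finally count the calls.

\begin{lemma}\label{lem:correct}
$\Opt(I,F,c)$ returns an extreme point of $H(I,F)$ maximizing $c$.
\end{lemma}
\begin{proof}
The extreme points of $H(I,F)$ lie in $G$. By Lemma~\ref{lem:round}, $\bar c$ thus has a unique maximizer $z^*=(\one{X},s^*)$ over $H(I,F)$. This point is extreme and also maximizes $c$. We show by induction on $m$ that $z^*$ is returned. For $m\leq64h$, all extreme points are inspected, so let $m>64h$.

We first verify that $\Sep$ solves the separation problem for $H_k(I,F)$. Its calls of $\Opt$ are correct by induction, and we may assume that $(x,s)$ passes the initial test. There are two cases.
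\begin{itemize}
\item Suppose that, for some $Z$, a vector $a$ separates $(x^Z,s)$ from $H(I\cup Z,F\setminus Z)$. The coordinates in $Z$ equal $1$ both at this point and on this polytope, so $a$ still separates after they are set to $0$ in $a$. Let $(\tilde x,\tilde s)\in H_k(I,F)$. By monotonicity of $\hat f$, the point $(\tilde x^Z,\tilde s)$ lies in $H(I\cup Z,F\setminus Z)$. Therefore
$$a^\top(\tilde x,\tilde s)=a^\top(\tilde x^Z,\tilde s)<a^\top(x^Z,s)=a^\top(x,s),$$
and the returned vector is correct.
\item Otherwise, $s\leq\hat f(x^Z)$ for all $Z\in\mathcal{Z}(x)$. Let $T$ be the set given by Lemma~\ref{lem:support} for $x$. By Lemma~\ref{lem:families}(b), some $Z\in\mathcal{Z}(x)$ is disjoint from $T$. Thus $s\leq\hat f(x^Z)=\hat f(x)$, and $(x,s)\in H_k(I,F)$ as asserted.
\end{itemize}

Now all points found in lines~\ref{line:small} and~\ref{line:large} of $\Opt$ lie in $H(I,F)$, so it suffices to show that $z^*$ is among them. If $|X\cap F|\geq k$, then $z^*\in H_k(I,F)$, and it is found in line~\ref{line:large}. Otherwise, Lemma~\ref{lem:families}(a) gives $F'\in\mathcal{F}$ with $X\cap F\subseteq F'$. Then $z^*\in H(I,F')$, and by induction it is found in line~\ref{line:small}. \qed
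\end{proof}

\begin{lemma}\label{lem:calls}
There is an absolute constant $\gamma$, independent of the choice of $h$, such that one execution of line~\ref{line:large} makes at most $4^\kappa N^\gamma$ immediate recursive calls of $\Opt$. Their objectives have size at most $N^\gamma$, and the time spent outside these calls is $4^\kappa\poly(N)$.
\end{lemma}
\begin{proof}
The polytopes $H(I,F)$ have their extreme points in $G$. They can therefore be described by inequalities of size $\poly(N)$~\cite[Lemma 6.2.4]{gls}, and so can the polytopes $H_k(I,F)$.

By Lemma~\ref{lem:correct}, every recursive call returns a point of $G$, which has size $O(N)$. Hence each application of Theorem~\ref{thm:gls} inside $\Sep$ takes time polynomial in $N$ and $\langle(x,s)\rangle$, when recursive calls are counted as single steps. This also bounds the number of its calls, the size of their objectives, and the size of the answer of $\Sep$.

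As $\langle\bar c\rangle\leq\poly(N)$, line~\ref{line:large} consequently calls $\Sep$ only $\poly(N)$ times, at points of size $\poly(N)$. Each of these calls applies Theorem~\ref{thm:gls} at most $n4^\kappa$ times. None of the polynomials depends on $h$, $I$, $F$, or $c$. \qed
\end{proof}

\begin{lemma}\label{lem:tree}
The recursion tree of a call of $\Opt$ with $m$ free elements contains at most $2^{24\sqrt{mh}}$ calls of $\Opt$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m\leq64h$ there is only one call. Let $m>64h$ and $q=\sqrt{mh}$, so that $q>8$.

Line~\ref{line:small} makes at most $4^k$ calls, each with at most $3m/4$ free elements. By \eqref{eq:k} and $\sqrt{3/4}<7/8$, their trees have total size at most
$$2^{9q/4}\cdot2^{21q}\leq 2^{24q-6}.$$
Line~\ref{line:large} makes at most $4^\kappa N^\gamma\leq2^h$ calls, each with $m-k/2$ free elements. Since $k\geq q$,
$$\sqrt{(m-k/2)h}\leq q\Big(1-\frac{k}{4m}\Big)\leq q-\frac{q^2}{4m}=q-\frac h4.$$
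So these trees have total size at most $2^h\cdot2^{24q-6h}\leq2^{24q-5}$. The claim follows from $1+2^{24q-6}+2^{24q-5}\leq2^{24q}$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
Correctness is Lemma~\ref{lem:correct}. Every call except the first receives an objective of size $\poly(N)$. Apart from rounding its objective and making recursive calls, a call takes time $2^m\poly(N)$ if $m\leq64h$, and time $(4^k+4^\kappa)\poly(N)$ otherwise. Both are at most $2^{8\sqrt{mh}}\poly(N)$. By Lemma~\ref{lem:tree}, the total time is at most $2^{32\sqrt{nh}}\poly(N,\langle c\rangle)$, and $h=O(\kappa+\log N)$. The recursion has depth at most $n$. Each call needs only polynomial space if it generates the sets of Lemma~\ref{lem:families} one at a time and keeps only the best point found.

For the maximum violation problem, take $c=(-\rho,1)$. We obtain a set $X$ maximizing $f(X)-\rho(X)$. As $\rho\geq0$, this maximum equals
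$$\max\big(\{0\}\cup\{\pi_P-\rho(P)\st P\in\sets\}\big).$$
If it is $0$, then $\rho\in Y^+$. Otherwise, we use at most $n$ further queries to find an inclusionwise minimal $P\subseteq X$ with $f(P)=f(X)$. Then $P\in\sets$ and $\pi_P=f(X)$, so $P$ has maximum violation. \qed
\end{proof}

\section{Max-Flow/Min-Cut Systems}
\label{sec:mfmc}

From now on, $f$ and $Y^+$ refer to $\pi\equiv1$, so $D=1$ and $f$ is the membership oracle. A \emph{cut} is a set $S\subseteq E$ that meets every member, i.e., one with $f(E\setminus S)=0$. A \emph{flow} for capacities $u\in\mathbb{Q}^E_+$ is a vector $\lambda\in\mathbb{R}^{\sets}_+$ with $\sum_P\lambda_P\one{P}\leq u$, and its value is $\sum_P\lambda_P$. Under the weak MFMC property, the extreme points of $Y^+$ are incidence vectors of cuts, so the maximum value of a flow equals the minimum capacity of a cut.

\begin{theorem}\label{thm:mfmc}
Let $(E,\sets)$ have the weak MFMC property and be given by a membership oracle. Each of the following problems can be solved deterministically in polynomial space and in time $2^{O(\sqrt{n\log n})}$ times a polynomial in the input size.
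\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Given $\ell\in\mathbb{Q}^E_+$, find a member $P$ minimizing $\ell(P)$.
\item Given $u\in\mathbb{Q}^E_+$, find a minimum cut, and a maximum flow that uses at most $n$ members.
\item Given $y\in\mathbb{Q}^E_+$, find a member $P$ with $y(P)<1$, or a distribution on at most $n+1$ cuts whose marginals are at most $y$.
\item Given rational $\rho,\mu\in[0,1]^E$, find a feasible decomposition of $\rho$ for the requirements $1-\mu(P)$, or a member with $\rho(P)<1-\mu(P)$, which shows that none exists.
\end{enumerate}
\end{theorem}
\begin{proof}
The system is $1$-sparse by Lemma~\ref{lem:examples}(c). For (a), scale $\ell$ so that $\ell(E)<1$. Then every member violates \eqref{eq:star}, and Theorem~\ref{thm:main} returns a shortest one.

This gives a separation oracle for $Y^+$. With polynomially many calls to it, the algorithms in~\cite[Section 6.5]{gls} find an extreme point minimizing $u$, and a basic optimal dual solution in terms of the inequalities returned by the oracle. This solves (b). They also write a given $y\in Y^+$ as a convex combination of at most $n+1$ extreme points plus a nonnegative vector, which solves (c).

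For (d), we use the reduction from~\cite{mfmc}. Apply (c) to $y:=\rho+\mu$. A member with $y(P)<1$ rules out a feasible decomposition by the union bound. Otherwise, draw a cut $S$ from the distribution found, and independently draw $\theta,\theta'$ uniformly from $[0,1)$. Let $S':=\{e\in S\st\theta y_e<\rho_e\}$. Then
$$p_e:=\prob{e\in S'}\leq\rho_e\qquad\text{and}\qquad\prob{e\in S\setminus S'}\leq\mu_e.$$
As $S$ meets every member $P$, we get $\prob{S'\cap P=\emptyset}\leq\mu(P)$. Adding to $S'$ all $e$ with $\theta'(1-p_e)<\rho_e-p_e$ raises the marginals to exactly $\rho$. The resulting distribution is supported on $O(n^3)$ sets and can be listed in polynomial time. \qed
\end{proof}

In the same way, every polynomial algorithm that uses a separation oracle for $Y^+$ can be run from a membership oracle in time $2^{O(\sqrt{n\log n})}$ times a polynomial. One example is the computation in~\cite{mfmc} of equilibria for the security game of~\cite{dahan}.

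Although the weak MFMC property cannot be tested in this time~\cite{filter}, we need not take it on trust.

\begin{corollary}\label{cor:robust}
For an arbitrary system given by a membership oracle, one can, within the time bound of Theorem~\ref{thm:mfmc}, either solve a given instance of \textup{(a)--(d)} or conclude that the system lacks the weak MFMC property.
\end{corollary}
\begin{proof}
Run the algorithm, abort it if it exceeds its time bound, and check the output. A cut is checked by one query. The members produced by the algorithm are inclusionwise minimal, so each is checked by at most $n+1$ queries. This verifies an answer to (c), and hence to (d). For (b), we check that the flow is feasible and that its value equals the capacity of the cut. For (a), a member $P$ with $\ell(P)>0$ is shortest if (c) returns a distribution on cuts for $y=\ell/\ell(P)$. On a system with the weak MFMC property, no run is aborted and all checks succeed. \qed
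\end{proof}

\section{Systems with Short Descriptions}
\label{sec:queries}

In this section we count only queries. We identify a system with its membership function. A monotone function $g:2^E\to\{0,1\}$ is \emph{ideal} if it is constant or if the sets with $g(X)=1$ form a system with the weak MFMC property.

\begin{theorem}\label{thm:queries}
Let $\mathcal{C}$ be a class of nonconstant ideal functions on $E$. There is a deterministic algorithm that, given $\ell\in\mathbb{Q}^E_+$ and an oracle for an unknown $f\in\mathcal{C}$, finds a shortest member with $O(n\log(2|\mathcal{C}|))$ queries.
\end{theorem}

For example, if $f$ is computed by some unknown Boolean circuit with $\sigma\geq n$ gates of fan-in at most two, then $O(n\sigma\log\sigma)$ queries suffice. Problems (b)--(d) of Theorem~\ref{thm:mfmc} follow with polynomial overhead.

The proof uses the halving method of exact learning together with short certificates for lying outside the class, as in~\cite{hegedus,hellerstein}. We stop as soon as an optimal solution is certified, without identifying $f$.

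The certificates come from Lehman's theorem. For disjoint $I,F\subseteq E$, the function $X\mapsto g(I\cup X)$ on $2^F$ is a \emph{minor} of $g$. Minors of ideal functions are ideal~\cite{seymour77}.

\begin{theorem}[Lehman~\cite{lehman90}; see {\cite[Chapter 4]{cornuejols}}]\label{thm:lehman}
Consider a monotone function on $m$ elements that is not ideal but whose proper minors are ideal. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Up to renaming, the minimal members are $\{1,2\},\dots,\{1,m\}$ and $\{2,\dots,m\}$, and these sets are also the minimal cuts.
\item There are members $P_1,\dots,P_m$ of size $r$ and cuts $S_1,\dots,S_m$ of size $s$ such that every element lies in exactly $r$ of the $P_i$ and exactly $s$ of the $S_i$, and $|P_i\cap S_i|=rs-m+1\geq2$ for all $i$.
\end{enumerate}
\end{theorem}

The next lemma is a form of Seymour's observation~\cite{seymour90} that non-idealness has short certificates. We include a proof to obtain the explicit size.

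\begin{lemma}\label{lem:certificate}
If a monotone function $g$ is not ideal, then there are at most $2n$ sets such that no ideal function agrees with $g$ on all of them.
\end{lemma}
\begin{proof}
Choose $I$ and $F$ so that the corresponding minor is as in Theorem~\ref{thm:lehman}, and let $P_i$ and $S_i$ be the $m=|F|$ members and cuts listed there. We take the sets $I\cup P_i$ and $I\cup(F\setminus S_i)$. Consider a monotone function that agrees with $g$ on these sets, and let $g'$ be its minor for $I$ and $F$. It suffices to show that $g'$ is not ideal.

In case (i), monotonicity forces $g'$ to equal the minor of $g$. In case (ii), we have $rs-m+1\leq\min\{r,s\}$, and thus $m>r(s-1)$ and $m>s(r-1)$. Every cut $S$ of $g'$ meets all $P_i$, so $r|S|\geq m$, and hence $|S|\geq s$. Similarly, every member of $g'$ meets all $S_i$ and so has size at least $r$. The vector $y\equiv1/r$ therefore satisfies \eqref{eq:star} for $g'$. But $y(F)=m/r<s$ is less than the size of any cut, so $g'$ is not ideal. \qed
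\end{proof}

\begin{proof}[Theorem~\ref{thm:queries}]
Maintain the set $\mathcal{C}'\subseteq\mathcal{C}$ of functions consistent with all answers so far. It always contains $f$. If there is a set $X$ at which each of the values $0$ and $1$ is taken by at least a $1/(2n)$ fraction of $\mathcal{C}'$, query $X$. This multiplies $|\mathcal{C}'|$ by at most $1-1/(2n)$, so it happens at most $2n\ln|\mathcal{C}|$ times.

Otherwise, let $g(X)$ be the majority value of $\mathcal{C}'$ at $X$. By the union bound, for any $2n$ sets there is a function in $\mathcal{C}'$ that agrees with $g$ on all of them. It follows that $g$ is monotone and nonconstant, and by Lemma~\ref{lem:certificate} it is ideal. Without making queries, compute a set $P$ of minimum length with $g(P)=1$. If $\ell(P)>0$, also compute a distribution on at most $n+1$ cuts of $g$ with marginals at most $\ell/\ell(P)$. Such a distribution exists because $g$ is ideal.

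Now query $P$ and the complements of these cuts. If all answers agree with $g$, then $P$ contains a member of the unknown system, and the cuts show that no member is shorter than $P$. We extract a member from $P$ with at most $n$ more queries and stop. If some answer disagrees with $g$, then $|\mathcal{C}'|$ is at least halved, and we continue. There are thus at most $1+\log_2|\mathcal{C}|$ such rounds, each with at most $n+2$ queries. \qed
\end{proof}

\section{The Threshold for Subexponential Time}
\label{sec:threshold}

A standard argument with one hidden member shows that Theorem~\ref{thm:main} is subexponential in the largest possible range of $\kappa$.

\begin{theorem}\label{thm:threshold}
Let $\kappa=\kappa(n)$ be given. The maximum violation problem for $\kappa$-sparse systems with $\pi\equiv1$ can be solved with $2^{o(n)}$ membership queries if and only if $\kappa=o(n)$. In that case, it can also be solved in time $2^{o(n)}\poly(\langle\rho\rangle)$.
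\end{theorem}
\begin{proof}
If $\kappa=o(n)$, apply Theorem~\ref{thm:main}. The number of queries is bounded independently of $\langle\rho\rangle$, because the objective is rounded first.

Otherwise, there is $\varepsilon\in(0,1/2)$ with $\kappa\geq r:=\lceil\varepsilon n\rceil\geq2$ for infinitely many $n$. Let $\sets_0$ consist of all $r$-element subsets of $E$. For $Q\subseteq E$ with $|Q|=r-1$, let $\sets_Q:=\sets_0\cup\{Q\}$. All members have size at most $\kappa$, so these systems are $\kappa$-sparse. The vector $\rho\equiv1/r$ satisfies \eqref{eq:star} for $\sets_0$ but for none of the $\sets_Q$. The oracles of $\sets_0$ and $\sets_Q$ differ only at $Q$. On input $\sets_0$, an algorithm must therefore make at least $\binom{n}{r-1}=2^{\Omega(n)}$ queries. \qed
\end{proof}

For constant $\kappa$, this construction gives only a polynomial lower bound. It remains open whether a polynomial algorithm exists for all ideal clutters.

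\end{document}
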